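# On Max-Min Fair Division for Gross Substitutes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Indivisible items are to be divided among $n$ agents so that the smallest value of a bundle is as large as possible. The valuations satisfy the gross substitutes condition and are given by value oracles. We present a deterministic polynomial-time approximation scheme for every fixed number of distinct valuations; the number of agents is part of the input. In particular, the maximin share of any gross substitutes valuation can be approximated within a factor $1-\varepsilon$. Such schemes were known for additive valuations, whereas only constant factors were known for gross substitutes. We also obtain an approximation scheme for Nash social welfare with identical gross substitutes valuations. The main tool is a local search theorem: up to a small loss in value, an incomplete packing of small bundles can be enlarged by exchanging a constant number of bundles whenever a complete packing exists.

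## 1 Introduction

A set $M$ of $m$ indivisible items is to be divided among $n$ agents. There are $t$ valuations $v_1,\dots,v_t:2^M\to\mathbb Q_{\ge0}$, and agent $i$ has valuation $v_{\tau(i)}$. We call $\tau(i)$ the *type* of $i$. The goal is a partition $(S_1,\dots,S_n)$ of $M$ that attains
$$\mathrm{OPT}=\max_{(S_1,\dots,S_n)}\ \min_i\ v_{\tau(i)}(S_i).$$
For $t=1$, this number is the *maximin share* of the valuation [10].

We assume that the valuations are *gross substitutes*. This class contains additive valuations, additive valuations under a matroid constraint (weighted matroid rank functions), separable concave valuations, and assignment valuations. For fixed $t$ and $\varepsilon>0$, we compute an allocation of value at least $(1-\varepsilon)\mathrm{OPT}$ in polynomial time.

For additive valuations, the problem is well understood. It is strongly NP-hard for $t=1$. Woeginger [25] gave a polynomial-time approximation scheme (PTAS) for this case, and Jansen and Maack [15] gave one for every fixed $t$. If $t$ is unbounded, no factor above $1/2$ is possible unless P = NP [8]. Woeginger's scheme is a standard subroutine in algorithms for maximin share allocations. For other valuations, such algorithms have had to do without one; see for example [17].

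For identical submodular valuations, constant factors are known. The first is due to Krause et al. [16]; for later ones see [2, 5] and the recent paper of Boehmer [9]. Chekuri et al. [11] obtain $1-1/e-\varepsilon$ for a constant number of agents. No factor above $1-1/e$ is possible in general with polynomially many value queries, since the hard instances of Mirrokni et al. [19] have identical valuations and a balanced optimum.

Less is known between these two classes. Barman and Verma [3] compute the maximin share of an unweighted matroid rank function exactly. Bérczi et al. [6] show that a weighted matroid that splits into bases also splits into bases whose weights differ by at most one element. An error of one element can be a constant fraction of the maximin share. To our knowledge, the best ratios for general gross substitutes valuations were those for submodular valuations.

We show that gross substitutes valuations can be approximated as well as additive ones. The obstacle is the treatment of large items. For additive valuations, one rounds their values and obtains a constant number of interchangeable classes. Under a matroid constraint, items of equal value are not interchangeable, and packing them into bundles is a hypergraph matching problem. We show that local search solves this matching problem up to a small loss in value. We then combine it with a fractional treatment of the small items.

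Section 2 contains the algorithm, its analysis, and the main theorem. Section 3 derives the consequences for maximin shares, and Section 4 treats Nash social welfare. Section 5 states the limits of the result.

## 2 Algorithm and Analysis

We write $f(R\mid S)=f(R\cup S)-f(S)$, and $S+j$ and $S-j$ for adding and removing an element. A function $f:2^V\to\mathbb Q\cup\{-\infty\}$ is *M$^\natural$-concave* if, for all $X,Y$ of finite value and all $e\in X\setminus Y$,
$$f(X)+f(Y)\le f(X-e+e')+f(Y+e-e')\tag{1}$$
for some $e'$ that is either an element of $Y\setminus X$ or void. A *substitutes function* is a finite, nonnegative, monotone, M$^\natural$-concave function. It is *$\delta$-fine* if no marginal $f(j\mid S)$ exceeds $\delta$. The gross substitutes valuations are the substitutes functions with $f(\emptyset)=0$ [13]. Running times are measured in $n$, $m$, and the encoding length of the values.

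We use two standard facts [20, 21].

**(F1)** A finite M$^\natural$-concave function $f$ is submodular and can be maximized in polynomial time. The following functions derived from it are M$^\natural$-concave:

- its nonnegative multiples, and $X\mapsto f(A\cup(X\cap B))$ for fixed $A$ and $B$;
- the function that agrees with $f$ on sets of size at most $k$ and is $-\infty$ elsewhere;
- the convolution $f^{(r)}(X)=\max\sum_{i\le r}f(X_i)$, taken over all partitions of $X$ into $r$ possibly empty parts.

The function that is $0$ on the independent sets of a matroid and $-\infty$ elsewhere is M$^\natural$-concave. Adding an affine function and summing over disjoint ground sets preserve M$^\natural$-concavity.

**(F2)** Let $f$ and $\varphi$ be M$^\natural$-concave, with $f$ finite and $\varphi(\emptyset)$ finite. In polynomial time one can compute a maximizer of $f+\varphi$, and a vector $p\in\mathbb Q^V$ such that every maximizer of $f+\varphi$ maximizes both $f-p$ and $\varphi+p$. In particular, the convolution of a substitutes function, with an optimal partition, can be computed in polynomial time.

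The *greedy prefix* of length $r$ of a set $O$ is obtained by picking $r$ times an element of $O$ of largest marginal value. It equals $O$ if $|O|\le r$. By submodularity, such a prefix $S$ satisfies $f(j\mid S)\le f(S)/r$ for all $j\in O$.

### 2.1 A Reduction to Cores and Bulk

Let $1/\varepsilon\ge16$ be an integer. We assume $\mathrm{OPT}\ge1$ and look for an allocation of value $1-15\varepsilon$. The assumption is removed in Section 2.6.

We may also assume that all valuations are $1$-fine. Indeed, let $B=\{j: v(j)\ge1\}$ and replace $v(S)$ by $v(S\setminus B)+|S\cap B|$. The result is again gross substitutes, and $\min(1,v)$ is unchanged.

**Lemma 1.** *Let $f$ be a substitutes function with $f(j\mid\emptyset)\le\delta$ for all $j\in R$. Then $f(R\mid Z)\ge f(R\mid\emptyset)-\delta|Z|$ for every $Z$.*

*Proof.* Normalize $f(\emptyset)=0$ and let $z\in Z$. If $z\in R$, then $f(R\mid z)=f(R)-f(z)\ge f(R)-\delta$. Otherwise, (1) for the sets $\{z\}$ and $R$ gives $f(z)+f(R)\le\delta+f(R+z)$, which is the same bound. Continue by induction with $f(\cdot\mid z)$ and $Z-z$. ∎

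Let $s_1=1$ and $s_{k+1}=4s_k/\varepsilon^2$, and put
$$K=s_{2/\varepsilon}/\varepsilon,\qquad G=t\,(2/\varepsilon)(1/\varepsilon+1).$$
A further constant $\eta$, the reciprocal of an integer, is fixed in Section 2.2.

A *plan* partitions the agents into at most $G$ nonempty groups, each of a single type. Group $g$ has $n_g$ agents and valuation $v_g$. For each group the plan specifies:

- a threshold $a_g\in\{0,\varepsilon,2\varepsilon,\dots,1\}$ and a size bound $k_g\in\{1,\dots,K\}$;
- a set $Z_g$ of at most $K$ items;
- a set $A_g$ of at most $1/\eta$ items, where the sets $A_g$ are pairwise disjoint.

Let $M'=M\setminus\bigcup_gA_g$. A *core* for $g$ is a set of at most $k_g$ items of $M'$. Every agent will receive a core and a second set, its *bulk*. We measure the bulk by
$$u_g(R)=v_g\bigl(\{j\in R: v_g(j\mid Z_g)\le\varepsilon/k_g\}\bigm| Z_g\bigr).$$
This is an $\varepsilon$-fine gross substitutes valuation. Let $R'$ be the subset of $R$ that appears in the definition, and let $H$ be a core. Submodularity and Lemma 1 give
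$$v_g(H\cup R)\ge v_g(H)+v_g(R'\mid Z_g\cup H)\ge v_g(H)+u_g(R)-\varepsilon.\tag{2}$$

Let $b_g=\max(0,1-3\varepsilon-a_g)$, and let $\Gamma$ be the set of groups with $b_g>0$. For $g\in\Gamma$, define
$$f_g=\frac{u_g^{(n_g)}}{n_gb_g},\qquad h_g(X)=f_g\bigl(A_g\cup\{j\in X: f_g(j\mid A_g)\le\eta\}\bigr).$$
Then $h_g$ is an $\eta$-fine substitutes function. It measures the bulk of the whole group. Guessing $A_g$ in order to make the marginals small is a standard device; see [11].

A plan is *valid* if $M'$ contains pairwise disjoint sets $H_i$ for all agents $i$ and $X_g$ for all $g\in\Gamma$ with the following properties. If $i$ is in group $g$, then $H_i$ is a core for $g$ with $v_g(H_i)\ge a_g$. For $g\in\Gamma$, we have $h_g(X_g)\ge1$.

**Lemma 2.** *A valid plan exists.*

*Proof.* Take disjoint, inclusion-minimal bundles $O_i$ of value at least $1$. Their values are below $2$.

Consider an agent $i$ with valuation $v$. For some $k\le2/\varepsilon$, the greedy prefixes $H_i$ and $H_i^+$ of $O_i$ of lengths $s_k$ and $s_{k+1}$ differ in value by at most $\varepsilon$. Call this $k$ the level of $i$. Put $L=s_k/\varepsilon$ and $R_i=O_i\setminus H_i^+$. Then
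$$v(R_i\mid H_i^+)\ge1-v(H_i)-\varepsilon,\qquad v(j\mid H_i^+)\le\frac2{s_{k+1}}=\frac{\varepsilon}{2L}\quad\text{for }j\in R_i.$$

Now fix a type and a level, and let $F$ be the union of the sets $R_i$ of the corresponding agents. Choose a maximal family of disjoint subsets of $F$, each with at most $L$ items and value at least $1$. Let $F_0$ be its union. The number of agents with $|R_i\cap F_0|>L$ is at most the number of members of the family. Give each such agent its own member as a new $H_i$, and no bulk.

For the other agents put $R_i'=R_i\setminus F_0$. Let $Z$ be the greedy prefix of length $L$ of $F\setminus F_0$. By maximality $v(Z)<1$, so $v(j\mid Z)\le1/L$ for all $j\in F\setminus F_0$. Using Lemma 1 in the second step, we obtain
$$v(R_i'\mid Z)\ge v(R_i'\mid Z\cup H_i^+)\ge v(R_i'\mid H_i^+)-\frac\varepsilon2\ge v(R_i\mid H_i^+)-\varepsilon\ge1-v(H_i)-2\varepsilon.$$

Group the agents by type, by level, and by the value $a_g$ of $\min(1,v(H_i))$ rounded down to a multiple of $\varepsilon$. Let $Z_g$ be the set $Z$ of this type and level. Let $k_g=s_k$ if $a_g<1$, and $k_g=K$ otherwise.

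For $g\in\Gamma$ we have $\varepsilon/k_g=1/L$, so $u_g(R_i')\ge b_g$ for all agents of $g$. The union $R$ of these sets therefore has $f_g(R)\ge1$. Let $A_g$ be the greedy prefix of length $1/\eta$ of $R$ with respect to $f_g$, and let $X_g=R\setminus A_g$. Either $f_g(A_g)\ge1$, or all items of $X_g$ have marginal at most $\eta$ on $A_g$. In both cases $h_g(X_g)\ge1$. For $g\notin\Gamma$ take $A_g=\emptyset$. ∎

### 2.2 The Algorithm

The algorithm tries all plans. We fix one and introduce the remaining notions.

A *packing in* $W\subseteq M'$ assigns pairwise disjoint cores in $W$ to some agents, who are then *served*. It *meets* thresholds $(a'_g)$ if every core assigned in group $g$ has value at least $a'_g$.

A *fractional packing* in $W$ for $(a'_g)$ puts weights $y_{g,H}\ge0$ on the cores $H\subseteq W$ for $g$ that have $v_g(H)\ge a'_g$. We require $\sum_Hy_{g,H}=n_g$ for every group, and that every item has *load* $x_j=\sum_g\sum_{H\ni j}y_{g,H}\le1$.

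A *$C$-augmentation in* $W$ withdraws some cores from a packing and then assigns a larger number of new cores, at most $C$, so that the result is a packing in $W$.

Let $\gamma=\varepsilon/K$. A *context* is a pair $(\tau,T)$ of a type and a set of fewer than $K$ items. An item $j\in P$ is *weak in* $P$ for $(\tau,T)$ if
$$v_\tau(T+j)\le\max_{j'\in P}v_\tau(T+j')-\gamma.$$
Thus an item that is not weak can replace any item of $P$ next to $T$ at a loss below $\gamma$.

Given weights $\sigma_j\ge0$, a *cell* is a set $P$ with $\sigma(P)\ge1/\varepsilon$ such that, for every context, the items that are weak in $P$ have total weight at most $\varepsilon\sigma(P)$.

We use the constants
$$D=tK^2/\gamma,\qquad C_0=\varepsilon^{-D-1},\qquad\mu=\frac{\varepsilon^2}{2G},\qquad\theta=\frac{\mu^3}{520G},$$
and the constant $C$ of Lemma 6. None of them depends on $\eta$. We choose
$$\eta\le\min\Bigl(\frac{\varepsilon}{C_0},\ \frac{\mu\theta}4,\ \frac{\varepsilon}{C^2K}\Bigr).$$

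**Algorithm 1** (for one plan).

1. Find a fractional packing $y$ in $M'$ for $(a_g)$, with loads $x$, and probability distributions $z_g$ on the subsets of $M'$ for $g\in\Gamma$, such that
$$\sum_Xz_{g,X}h_g(X)\ge1\quad(g\in\Gamma),\qquad\sum_{g\in\Gamma}\sum_{X\ni j}z_{g,X}\le\sigma_j:=1-x_j\quad(j\in M').$$
If there are none, abandon the plan.
2. Partition $M'$ into cells and a remainder $P_0$ with $\sigma(P_0)<C_0$. A set *obeys the quotas* if it avoids $P_0$ and contains at most $\lfloor(1-\varepsilon)\sigma(P)\rfloor$ items of each cell $P$.
3. Find disjoint sets $X_g\subseteq M'$ for $g\in\Gamma$ with $h_g(X_g)\ge1-4\varepsilon$, whose union $X$ obeys the quotas.
4. Start with the empty packing. As long as possible, apply $C$-augmentations in $M'\setminus X$ whose new cores meet $(a_g-2\varepsilon)$.
5. Continue with such augmentations in $M'$. If an agent remains unserved, abandon the plan. Otherwise, delete the items of all cores from the sets $X_g$.
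6. For $g\in\Gamma$, find disjoint sets $R_i\subseteq A_g\cup X_g$ with $u_g(R_i)\ge b_g-9\varepsilon$, one for each agent of $g$. Give every agent its core and its bulk $R_i$, if it has one. Assign the remaining items arbitrarily.

The next three sections show that these steps can be carried out for a valid plan.

### 2.3 Weak Items and Cells

In a matroid of bounded rank, chains of flats are short. The following potential gives a version of this fact for valuations. It plays the role of the bounded semi-ladder index in [12]. Let
$$\Phi(P)=\sum_{\tau=1}^t\sum_{k=1}^K\max\{v_\tau(S): S\subseteq P,\ |S|\le k\}.$$
The potential is monotone and lies between $0$ and $tK^2=D\gamma$.

**Lemma 3.** *Let $P'$ be a nonempty set of items that are weak in $P$ for the same context. Then $\Phi(P')\le\Phi(P)-\gamma$.*

*Proof.* Let $(\tau,T)$ be the context, let $v=v_\tau$, and let $j\in P$ maximize $v(T+j)$. Since $P'$ is nonempty, $v(T+j)\ge v(T)+\gamma$. Hence $j\notin T$. Also $j\notin P'$.

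Put $k=|T|+1$, and let $S$ be a most valuable subset of $P'$ of size at most $k$. Apply (1) to the restriction of $v$ to sets of size at most $k$, with the sets $T+j$ and $S$ and the element $j$. We obtain $e'$, void or in $S$, with $|S+j-e'|\le k$ and
$$v(S+j-e')\ge v(S)+v(T+j)-v(T+e')\ge v(S)+\gamma.$$
So the term $(\tau,k)$ of $\Phi$ drops by at least $\gamma$ from $P$ to $P'$, and no term increases. ∎

**Lemma 4.** *Step 2 can be carried out in polynomial time.*

*Proof.* Suppose the items not yet placed in a cell have weight at least $C_0$, and let $P$ be the set of these items. As long as the weak items of some context have weight above $\varepsilon\sigma(P)$, replace $P$ by these items. There are polynomially many contexts, and by Lemma 3 there are at most $D$ replacements. The final set has weight at least $\varepsilon^DC_0=1/\varepsilon$ and is a cell. Remove it and repeat. ∎

The purpose of the quotas is that Step 3 need not look at the cores.

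**Lemma 5.** *If $X$ obeys the quotas, there is a fractional packing in $M'\setminus X$ for $(a_g-\varepsilon)$.*

*Proof.* In each core of positive weight in $y$, replace the items of $X$ one after the other. Let $j\in X$ be the current item, $P$ its cell, and $T$ the rest of the current core. Consider the items of $P\setminus X$ that are not weak in $P$ for $T$ and the type of the group. Their weight is at least
$$(1-\varepsilon)\sigma(P)-\sigma(P\cap X)\ge|P\cap X|-\sigma(P\cap X)=x(P\cap X)>0.$$
Replace $j$ by one of them, drawn with probability proportional to $\sigma$.

Each core loses at most $K\gamma=\varepsilon$ in value and does not grow in size. Distribute its weight over the outcomes according to their probabilities.

The replacements in a cell $P$ have total weight $x(P\cap X)$. Each of them selects a given item $j'$ with probability at most $\sigma_{j'}/x(P\cap X)$. The new load of $j'$ is therefore at most $x_{j'}+\sigma_{j'}=1$. ∎

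### 2.4 Local Search for the Cores

The next lemma is the heart of the analysis.

**Lemma 6.** *There is a constant $C$, computable from $t$ and $\varepsilon$, with the following property. Let $(a'_g)$ be thresholds, and consider any packing in $W$ that serves $n'$ agents. Assume that*

*(a) $n'<n$, and some packing in $W$ serves all agents and meets $(a'_g)$, or*

*(b) $n'\le n-C$, and there is a fractional packing in $W$ for $(a'_g)$.*

*Then there is a $C$-augmentation in $W$ whose new cores meet $(a'_g-\varepsilon)$.*

Suppose for a moment that the items fell into a bounded number of interchangeable classes. The lemma would then follow from the finiteness of test sets in integer programming [14]. We construct a substitute for such classes from the current packing, by a refinement in the spirit of stable regularity [18].

*Proof.* We divide the agents and the items of $W$ into disjoint *blocks*. A served agent and its core form one block. Each unserved agent and each unused item forms a block by itself. The agent of a block, if there is one, has position $0$. Its items have positions $1,\dots,r$ in an arbitrary order.

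Two blocks have the same *shape* if they are of the same one of these three kinds, have the same group, and have the same number of items. There are at most $G(K+2)+1$ shapes.

*A bounded forest.* Let $\mathcal C$ be a nonempty family of blocks of one shape, and let $P_s(\mathcal C)$ be the set of their items in position $s$. A *test* specifies a context for each position $s\ge1$. A block *passes* if, for every $s$, its item in position $s$ is not weak in $P_s(\mathcal C)$ for that context. Let $\alpha(\mathcal C)$ be the minimum, over all tests, of the number of blocks of $\mathcal C$ that pass.

Fix a test that attains the minimum. We say that the $\alpha(\mathcal C)$ passing blocks *settle* at $\mathcal C$. Classify the other blocks by their first failing position. The nonempty classes are the children of $\mathcal C$.

Starting from the families of all blocks of each shape, this defines a forest. Every block settles at exactly one node. By Lemma 3, $\sum_s\Phi(P_s(\mathcal C))$ drops by at least $\gamma$ from a node to its child. The depth is therefore at most $KD$, and the number of nodes is at most
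$$Q=(G(K+2)+1)(K+1)^{KD}.$$

*The constants.* We will use systems of the form
$$\sum_\pi\pi(\rho,s)\,\zeta_\pi\le w_\rho\quad\text{for all }(\rho,s),\qquad w,\zeta\ge0.\tag{3}$$
Here there are at most $q$ pairs $(\rho,s)$. Each index $\pi$ is a different multiset of at most $K+1$ pairs, and $\pi(\rho,s)$ denotes multiplicity.

The solutions $(w,\zeta)$ form a rational cone. By the existence of Hilbert bases [23, Theorem 16.4], every integral solution is a sum of integral solutions from a finite set. Up to renaming, there are finitely many such systems for each $q$. So there is a computable nondecreasing bound $B(q)\ge1$ on the $\ell_1$-norm of the summands.

Let $N_0=0$ and
$$q_l=(K+1)Q(N_l+1),\qquad c_l=\bigl(Q(K+1)(B(q_l)+1)+1\bigr)B(q_l),\qquad N_{l+1}=c_l+QN_l.$$
We set $C=\max(c_Q,q_Q+1)$.

*Roles and colors.* For some $l\in\{0,\dots,Q\}$, no node has its value $\alpha$ in $(N_l,N_{l+1}]$. Call a node *large* if $\alpha>N_{l+1}$. Call a block *rare* if it does not settle at a large node. There are at most $QN_l$ rare blocks.

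The *role* of a rare block is the block itself. The role of any other block is the large node at which it settles. An agent or item in position $s$ of a block of role $\rho$ gets the *color* $(\rho,s)$. There are at most $q_l$ colors.

A *candidate* is a list whose entries are an agent, say of group $g$, and the items of a core $H\subseteq W$ for $g$ with $v_g(H)\ge a'_g$. Its *pattern* is the multiset of the colors of its entries. Consider (3) with $\pi$ ranging over the patterns of candidates. The *surplus* of a solution is $\sum_\pi\zeta_\pi$ minus the sum of $w_\rho$ over the roles of served agents.

*A small solution with positive surplus.* Let $w_\rho$ be the number of blocks of role $\rho$.

In case (a), the complete packing gives an integral $\zeta$ with $\sum_\pi\zeta_\pi=n$. In case (b), spread $y_{g,H}$ evenly over the agents of $g$. This gives a fractional $\zeta$ of sum $n$. A basic solution that maximizes the sum has at most $q_l$ nonzero entries. Rounding it down leaves a sum of at least $n-q_l>n'$. In both cases we have an integral solution $(w,\zeta)$ with positive surplus.

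Write it as a sum of integral solutions of norm at most $B=B(q_l)$. For each large node $\rho$, select at most $K+1$ summands whose $\rho$-coordinates add up to at least $K+1$. This is possible because $w_\rho=\alpha(\rho)>K+1$. The selected summands have total surplus at least $-Q(K+1)B$.

Now add further summands of positive surplus until the total is positive. This succeeds because the sum of all summands has positive surplus, and it takes at most $Q(K+1)B+1$ additions. We obtain an integral solution $(w',\zeta')\le(w,\zeta)$ of norm at most $c_l$ and positive surplus, with $w'_\rho\ge K+1$ for every large node.

*Turning it into an augmentation.* For each pattern $\pi$, take $\zeta'_\pi$ copies of a candidate with this pattern. These lists may overlap. For each role $\rho$, create $w'_\rho$ placeholders. We attach each entry of color $(\rho,s)$ to a placeholder of $\rho$ so that

- every placeholder receives at most one entry for each position, and
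- every placeholder of a large node receives at most one entry from each list.

For a rare block, this is possible by (3), since $w'_\rho\le1$. For a large node $\rho$, form the bipartite multigraph between positions and lists that has one edge for each entry of role $\rho$. Positions have degree at most $w'_\rho$ by (3). Lists have degree at most $K+1\le w'_\rho$. König's edge-coloring theorem gives the attachment.

A placeholder of a rare block is filled with that block, and its entries stay as they are. The placeholders of large nodes are filled one at a time, as follows.

Consider a placeholder of the node $\rho$. If it has an entry in position $s\ge1$, take as context for $s$ the type of that entry's list and the set of the list's other current item entries. Take arbitrary contexts for the remaining positions. More than $c_l+QN_l$ blocks of the family $\rho$ pass this test. Hence one of them is neither rare nor used for an earlier placeholder. Fill the placeholder with this block, and replace each attached entry by the element of the block in the same position.

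An agent is replaced by an agent of the same group. A replaced item in position $s$ lies in $P_s(\rho)$, and its replacement is not weak there. Moreover, the replacements for one placeholder occur in different lists. So each replacement lowers the value of its list by less than $\gamma$. Every entry is replaced at most once, so each list loses at most $K\gamma=\varepsilon$.

In the end, distinct entries occupy distinct pairs of a chosen block and a position. They are therefore distinct agents and items. Withdraw the cores of the chosen blocks and assign the lists instead. The number of served agents grows by the surplus of $(w',\zeta')$, and there are at most $c_l\le C$ new cores. ∎

### 2.5 Allocating the Bulk

Steps 3 and 6 both rest on a walk with small steps that loses almost no value. Related interpolation arguments were used for matroid intersection in [1, 7] and for M$^\natural$-concave functions in [24].

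**Lemma 7.** *Let $f$ be a $\delta$-fine substitutes function on $V$, and let $\varphi$ be M$^\natural$-concave with $\varphi(\emptyset)$ and $\varphi(X)$ finite. Let $Y$ maximize $f+\varphi$. In polynomial time one can find a sequence of sets from $X$ to $Y$ in which consecutive sets differ in at most two elements, and every set $Z$ satisfies $(f+\varphi)(Z)\ge(f+\varphi)(X)-2\delta$.*

*Proof.* Take $p$ from (F2). We may assume $0\le p\le\delta$. Indeed, if $p_e>\delta$ then $e\notin Y$, and we lower $p_e$ to $\delta$. If $p_e<0$ then $e\in Y$, and we raise $p_e$ to $0$. Since the marginals of $f$ lie in $[0,\delta]$, the set $Y$ still maximizes both $f-p$ and $\varphi+p$.

We maintain a set $Z'$, evaluated by $f-p$, and a set $Z$, evaluated by $\varphi+p$. Both start at $X$.

Suppose one of them differs from $Y$ in an element $e$. Apply (1) to this set and $Y$, in the appropriate order. Since $Y$ is a maximizer, we can make the set agree with $Y$ in $e$, and in at most one further element, without lowering its evaluation.

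If $Z=Z'\ne Y$, we do this for $Z'$ and an arbitrary $e\in Z'\triangle Y$. If $Z\ne Z'$, we take $e\in Z\triangle Z'$ and do it for the set that differs from $Y$ in $e$. This keeps $|Z\triangle Z'|\le2$, and both sets reach $Y$ within $2|V|$ steps.

Adding or removing one element changes $f-p$ by at most $\delta$. Hence, at all times,
$$(f+\varphi)(Z)\ge(f-p)(Z')-2\delta+(\varphi+p)(Z)\ge(f+\varphi)(X)-2\delta.\qquad∎$$

**Lemma 8.** *Step 3 can be carried out in polynomial time.*

*Proof.* Identify a tuple $Z=(Z_g)_{g\in\Gamma}$ of item sets with a subset of $\Gamma\times M'$; in this proof $Z_g$ always denotes a component of such a tuple. Call the tuple feasible if its sets are disjoint and their union obeys the quotas. The feasible tuples form a laminar matroid. Let $\beta=1-3\varepsilon$.

We first show that for every $\lambda\ge0$ some feasible $Y$ satisfies
$$\sum_g\lambda_gh_g(Y_g)\ge\beta\sum_g\lambda_g.\tag{4}$$
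Draw $Z_g$ from $z_g$, delete the items of $P_0$, and with probability $2\varepsilon$ replace the result by $\emptyset$. Then
$$\mathbb E\,h_g(Z_g)\ge(1-2\varepsilon)(1-\eta C_0)\ge\beta.$$
In expectation, each item is used at most once, and each cell $P$ at most $(1-2\varepsilon)\sigma(P)\le(1-\varepsilon)\sigma(P)-1$ times. So the vector of marginals of $Z$ lies in the matroid polytope.

Apply (F2) to $f(Z)=\sum_g\lambda_gh_g(Z_g)$ and the indicator function of the matroid. For the resulting $Y$ and $p$,
$$\mathbb E f(Z)=\mathbb E(f-p)(Z)+\mathbb E\,p(Z)\le(f-p)(Y)+p(Y)=f(Y).$$
This proves (4).

We now improve a feasible tuple $X$, initially empty, in rounds. Let $d_g=\max(0,\beta-h_g(X_g))$ and $\Psi=\sum_gd_g^2\le G$. We stop when all $d_g\le\varepsilon$.

At the start of a round, delete items from each $X_g$ as long as $h_g(X_g)\ge\beta$ holds after the deletion. This does not change the $d_g$, and it ensures $h_g(X_g\mid\emptyset)\le1$. Order $X_g$ arbitrarily, and let $c_{gj}$ be the marginal of $j$ on its predecessors. For a tuple $Z$ define
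$$c_g(Z)=\sum_{j\in X_g\setminus Z_g}c_{gj},\qquad c(Z)=\sum_gc_g(Z)\le G,\qquad\Delta_g(Z)=h_g(Z_g)-h_g(X_g).$$
By submodularity, $\Delta_g\ge-c_g$. Let $\lambda_g=d_g$ if $d_g\ge\mu/4$, and $\lambda_g=0$ otherwise. Let $\Lambda=\sum_g\lambda_g\Delta_g$.

By (4), some feasible tuple has $\Lambda\ge\sum_g\lambda_gd_g\ge\varepsilon^2$. Hence a feasible maximizer $Y$ of $\Lambda-\mu c$ has $\Lambda(Y)\ge\varepsilon^2-\mu G\ge\mu\theta$.

Walk from $X$ to $Y$ by Lemma 7. We use $f=\sum_g\lambda_gh_g$, which is $\eta$-fine, and let $\varphi$ be $-\mu c$ on feasible tuples and $-\infty$ elsewhere. Let $Z$ be the first tuple of the walk with $\Lambda(Z)\ge\mu\theta$. It is feasible, and
$$\Lambda(Z)\le\mu\theta+2\eta,\qquad\mu c(Z)\le\Lambda(Z)+2\eta\le2\mu\theta.$$
Thus $c(Z)\le2\theta$. If $\lambda_g>0$, then $\lambda_g\Delta_g\le\Lambda+c\le4\theta$ and $\Delta_g\ge-2\theta$, so $|\Delta_g|\le16\theta/\mu$.

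Replace $X$ by $Z$. If $\lambda_g>0$, then $d_g^2$ changes by at most $-2\lambda_g\Delta_g+\Delta_g^2$. If $\lambda_g=0$, it changes by at most $\mu c_g/2+c_g^2$. So $\Psi$ changes by at most
$$-2\mu\theta+\frac{256G\theta^2}{\mu^2}+\mu\theta+4\theta^2\le-\mu\theta+\frac{260G\theta^2}{\mu^2}=-\frac{\mu\theta}2.$$
There are therefore at most $2G/(\mu\theta)$ rounds. At the end, $h_g(X_g)\ge\beta-\varepsilon=1-4\varepsilon$ for all $g\in\Gamma$. ∎

It remains to divide the bulk within a group. For weighted matroids, a sharper form of the following lemma is a consequence of [6].

**Lemma 9.** *Let $u$ be a $\delta$-fine gross substitutes valuation with $u^{(r)}(X)\ge rb$. In polynomial time one can find $r$ disjoint subsets of $X$, each of value at least $b-4\delta$.*

*Proof.* Compute a partition $(R_1,\dots,R_r)$ that attains $u^{(r)}(X)$. If all parts have value at least $b-4\delta$, we are done. Otherwise, we may assume $u(R_1)<b-4\delta$ and $u(R_2)\ge b$.

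Both $(R_1,R_2)$ and $(R_2,R_1)$ maximize $u(S_1)+u(S_2)$ over pairs of disjoint subsets of $R_1\cup R_2$. Walk from the first pair to the second by Lemma 7, and stop at the first pair $(S_1,S_2)$ with $u(S_1)\ge b-4\delta$. Then $u(S_1)\le b-2\delta$, and hence $u(S_2)\ge u(R_1)+u(R_2)-b$.

Output $S_1$. Since $u^{(r-1)}(X\setminus S_1)\ge(r-1)b$, we can continue by induction. ∎

### 2.6 Approximation Factor and Running Time

Consider a valid plan. Its sets $H_i$ and $X_g$ give a solution in Step 1. Steps 2 and 3 succeed by Lemmas 4 and 8.

By Lemma 5 and Lemma 6(b), fewer than $C$ agents are unserved after Step 4. By Lemma 6(a), Step 5 serves all agents, and it takes fewer than $C$ augmentations. These use at most $C^2K$ items of $X$. Since $h_g$ is $\eta$-fine, after Step 5 we have
$$f_g(A_g\cup X_g)\ge h_g(X_g)\ge1-4\varepsilon-C^2K\eta\ge1-5\varepsilon.$$
Lemma 9 with $b=(1-5\varepsilon)b_g$ and $\delta=\varepsilon$ now carries out Step 6.

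By (2), an agent of a group $g\in\Gamma$ receives at least
$$(a_g-2\varepsilon)+(b_g-9\varepsilon)-\varepsilon=1-15\varepsilon.$$
Any other agent receives at least $a_g-2\varepsilon\ge1-5\varepsilon$.

We turn to the running time. All constants depend only on $t$ and $\varepsilon$. Agents of the same type are interchangeable, so there are $O\bigl((n+1)^G(m+1)^{G(K+1/\eta)}\bigr)$ plans. The functions $h_g$ can be evaluated in polynomial time by (F2).

The linear program of Step 1 has polynomially many constraints and polynomially many variables $y$. Separating the dual constraints of the variables $z$ means maximizing $\lambda h_g-p$ for a number $\lambda\ge0$ and a vector $p$. This is possible by (F1), so the ellipsoid method solves the program. Steps 4 and 5 perform at most $n$ augmentations, and each is found by enumeration in time $(n+m)^{O(CK)}$.

Finally, we remove the assumption $\mathrm{OPT}\ge1$. If $\mathrm{OPT}=0$, any allocation will do. Otherwise $\mathrm{OPT}$ lies between the smallest positive value of a single item and $\max_\tau v_\tau(M)$. Cover this range by a geometric sequence with ratio $1+\varepsilon$. For each term, divide all valuations by it and run the algorithm, and return the best allocation found. Its value is at least $\frac{1-15\varepsilon}{1+\varepsilon}\mathrm{OPT}$. After rescaling $\varepsilon$, we have the main theorem.

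**Theorem 10.** *For every fixed $t$ and $\varepsilon>0$ there is a deterministic polynomial-time algorithm that, given value oracles for $t$ gross substitutes valuations and any number of agents with these valuations, computes an allocation in which every agent has value at least $(1-\varepsilon)\mathrm{OPT}$.*

## 3 Maximin Shares

The maximin share of an agent depends only on its own valuation and on $n$. The case $t=1$ therefore applies to each agent of an arbitrary instance.

**Corollary 11.** *There is a PTAS for the maximin share of a gross substitutes valuation. It also returns a partition that certifies the computed value.*

For a given instance, let $\alpha^*$ be the largest $\alpha$ such that all agents can simultaneously receive $\alpha$ times their maximin share. Agents with share zero are ignored, and we assume that some share is positive.

**Corollary 12.** *For a fixed number of gross substitutes types and fixed $\varepsilon>0$, an allocation that gives every agent $(1-\varepsilon)\alpha^*$ times its maximin share can be computed in polynomial time.*

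*Proof.* Approximate each share from below within $1-\varepsilon/2$, and divide the valuation by the result. The scaled instance has optimum at least $\alpha^*$. Apply Theorem 10 with accuracy $\varepsilon/2$. ∎

## 4 Nash Social Welfare

The Nash social welfare of an allocation is the geometric mean of the agents' values. A PTAS is known for identical additive valuations [22]. For submodular valuations, the factor $3.56+\varepsilon$ is achieved in [4].

**Theorem 13.** *There is a deterministic PTAS for Nash social welfare with identical gross substitutes valuations.*

*Proof.* Let $v$ be the valuation and let $\varepsilon<1$. Fix an optimal allocation, and let $\ell$ be the smallest value of its bundles. We may assume $\ell>0$.

Suppose a bundle is split into $X$ and $Y$ with $v(X)\ge v(Y)$. Then $v(Y)\le2\ell$. Otherwise we could move $Y$ to a poorest agent. This would more than double that agent's value, while the donor would keep at least half of its value.

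Call an item $j$ *huge* if $v(j)>2\ell/\varepsilon$. If a bundle contains a huge item $j$, the rest of the bundle is worth at most $2\ell$. The bundle thus contains no other huge item and is worth at most $(1+\varepsilon)v(j)$.

A bundle without huge items is worth at most $6\ell/\varepsilon$. Indeed, if it is worth more than $2\ell$, take a minimal subset worth more than $2\ell$. This subset is worth at most $2\ell+2\ell/\varepsilon$, and its complement is worth at most $2\ell$.

We guess the number of huge items, which determines them, and give each to a separate agent. We also guess $\ell'\in(\ell/(1+\varepsilon),\ell]$. Round the values of the other optimal bundles down to targets of the form $\ell'(1+\varepsilon)^k$. There are $O(\varepsilon^{-1}\log(2/\varepsilon))$ targets, and we guess how often each occurs. The total number of guesses is polynomial.

Apply Theorem 10 to the remaining agents and items, with one type $v/T$ for each target $T$. For the correct guess the optimum is at least $1$. Up to renaming the agents, each of them then receives at least $(1-\varepsilon)/(1+\varepsilon)$ times its value in the optimal allocation. We return the allocation of largest Nash social welfare over all guesses. ∎

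## 5 Limits of the Result

The lower bounds recalled in the introduction show that Theorem 10 cannot be strengthened in three directions. A fully polynomial scheme would imply P = NP, already for one additive type. The same holds for a PTAS with an unbounded number of additive types [8]. For one submodular type, no PTAS exists in the value oracle model [19].

The exponent of our running time is a very fast-growing function of $t$ and $1/\varepsilon$, and we do not know whether it can be made independent of them. Our proof also uses free disposal. It does not cover the makespan problem of [6], where every item must be placed in an independent set.

## References

[1] R. Aharoni, E. Berger, D. Kotlar, R. Ziv. Fair representation in the intersection of two matroids. *Electron. J. Combin.*, 2017.

[2] S. Barman, S. K. Krishnamurthy. Approximation algorithms for maximin fair division. arXiv:1703.01851.

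[3] S. Barman, P. Verma. Existence and computation of maximin fair allocations under matroid-rank valuations. arXiv:2012.12710.

[4] X. Bei, Y. Feng, Y. Hu, S. Li, R. Zhang. Nash social welfare with submodular valuations: approximation algorithms and integrality gaps. Preprint, 2025.

[5] G. Ben Uziahu, U. Feige. On fair allocation of indivisible goods to submodular agents. Preprint, 2023.

[6] K. Bérczi, S. Liu, V. Reis, J. Tarnawski. Weighted equitability and matroid-constrained discrepancy. arXiv:2608.13983.

[7] A. Berger, V. Bonifaci, F. Grandoni, G. Schäfer. Budgeted matching and budgeted matroid intersection via the gasoline puzzle. *Math. Program.*, 2011.

[8] I. Bezáková, V. Dani. Allocating indivisible goods. *SIGecom Exchanges*, 2005.

[9] K. Boehmer. Submodular max-min allocation under identical valuations. arXiv:2604.12417.

[10] E. Budish. The combinatorial assignment problem: approximate competitive equilibrium from equal incomes. *J. Political Economy*, 2011.

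[11] C. Chekuri, J. Vondrák, R. Zenklusen. Dependent randomized rounding via exchange properties of combinatorial structures. FOCS 2010.

[12] G. Fabiański, M. Pilipczuk, S. Siebertz, S. Toruńczyk. Progressive algorithms for domination and independence. STACS 2019.

[13] S. Fujishige, Z. Yang. A note on Kelso and Crawford's gross substitutes condition. *Math. Oper. Res.*, 2003.

[14] J. E. Graver. On the foundations of linear and integer linear programming I. *Math. Program.*, 1975.

[15] K. Jansen, M. Maack. An EPTAS for scheduling on unrelated machines of few different types. arXiv:1701.03263.

[16] A. Krause, R. Rajagopal, A. Gupta, C. Guestrin. Simultaneous placement and scheduling of sensors. IPSN 2009.

[17] Z. Li, A. Vetta. The fair division of hereditary set systems. arXiv:1812.09561.

[18] M. Malliaris, S. Shelah. Regularity lemmas for stable graphs. *Trans. Amer. Math. Soc.*, 2014.

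[19] V. Mirrokni, M. Schapira, J. Vondrák. Tight information-theoretic lower bounds for welfare maximization in combinatorial auctions. EC 2008.

[20] K. Murota. Valuated matroid intersection I: optimality criteria; II: algorithms. *SIAM J. Discrete Math.*, 1996.

[21] K. Murota. *Discrete Convex Analysis*. SIAM, 2003.

[22] T. T. Nguyen, J. Rothe. Minimizing envy and maximizing average Nash social welfare in the allocation of indivisible goods. *Discrete Appl. Math.*, 2014.

[23] A. Schrijver. *Theory of Linear and Integer Programming*. Wiley, 1986.

[24] A. Shioura. Polynomial-time approximation schemes for maximizing gross substitutes utility under budget constraints. *Math. Oper. Res.*, 2015.

[25] G. J. Woeginger. A polynomial-time approximation scheme for maximizing the minimum machine completion time. *Oper. Res. Lett.*, 1997.
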